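\documentclass[12pt]{amsart}
\usepackage{amsfonts, amsmath, amsthm}

\newtheorem{pro}{Proposition}[section]
\newtheorem{thm}[pro]{Theorem}
\newtheorem{lem}[pro]{Lemma}
\newtheorem{cor}[pro]{Corollary}
\newtheorem*{qthm}{Theorem}

\theoremstyle{definition}
\newtheorem{dfn}[pro]{Definition}
\newtheorem{dfns}[pro]{Definitions}

\theoremstyle{remark}
\newtheorem*{rmk}{Remark}

\newcommand{\del}{\partial}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\Th}{\mathcal{S}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\DD}{\mathcal{D}}

\title[Morimoto's Conjecture for m-small knots]{A short proof of
Morimoto's Conjecture for m-small knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X_1,\dots,X_n$ be the exteriors of m-small knots, and let $X$ be
the exterior of their connected sum. Kobayashi and Rieck proved that
$g(X)<\sum_{i=1}^n g(X_i)$ exactly when the sum of some proper
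subcollection of the knots has a primitive meridian, and that
$$\sum_{i=1}^n g(X_i)-(n-1)\leq g(X)\leq \sum_{i=1}^n g(X_i).$$
We give a short proof of both results. It reads off bridge
decompositions of all the summands from one untelescoped Heegaard
splitting of $X$.
\end{abstract}

\maketitle

\section{Introduction}

This article concerns the Heegaard genus of the exterior of a
composite knot. Let $K_i\subset M_i$ ($i=1,\dots,n$) be oriented knots
in closed oriented 3-manifolds, with exteriors $X_i$. For a non-empty
set $I\subset\{1,\dots,n\}$ we write $K_I$ for $\#_{i\in I}K_i$ and
$X_I$ for its exterior. The exterior of the sum of all $n$ knots is
$X$. Heegaard genus is denoted by $g(\cdot)$, so the tunnel number of
$K_i$ is $g(X_i)-1$. One always has $g(X)\leq\sum g(X_i)$, and the
question is when this inequality is strict.

Y.~Moriah and J.H.~Rubinstein \cite{MR}, and K.~Morimoto, M.~Sakuma and
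Y.~Yokota \cite{MSY}, found knots for which equality holds. In the
other direction, T.~Kobayashi \cite{Ko} showed that the difference can
be arbitrarily large. The simplest cause of strict inequality is the
following.

\begin{dfn}
\label{dfn:pm}
A knot exterior has a \emph{primitive meridian} if it has a minimal
genus Heegaard splitting in which some meridian disk of the handlebody
meets, in exactly one point, a spanning annulus of the compression body
whose slope is the meridian of the knot.
\end{dfn}

Morimoto \cite{Mo1} conjectured that for two knots in $S^3$ there is no
other cause. This is false in general \cite{KR08}, but he proved it for
the following class of knots.

\begin{dfns}
\begin{enumerate}
\item A surface properly embedded in a knot exterior is
\emph{meridional} if its boundary is a non-empty union of meridians.
\item A knot is \emph{m-small} if every incompressible meridional
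surface in its exterior is boundary compressible or boundary parallel.
\end{enumerate}
\end{dfns}

We reprove two theorems of Kobayashi and Y.~Rieck \cite{KR02,KR06}, with
no restriction on the manifolds $M_i$. The first was obtained by
Morimoto \cite{Mo2} when no $M_i$ has a lens space summand.

\begin{thm}[The Numerical Theorem]
\label{thm:numerical}
If $K_1,\dots,K_n$ are m-small, then
$$\sum_{i=1}^n g(X_i)-(n-1)\leq g(X)\leq \sum_{i=1}^n g(X_i).$$
\end{thm}

The second is the main theorem.

\begin{thm}[Morimoto's Conjecture]
\label{thm:geometric}
Let $K_1,\dots,K_n$ be m-small. Then $g(X)<\sum_{i=1}^n g(X_i)$ if and
only if $X_I$ has a primitive meridian for some non-empty proper subset
$I\subset\{1,\dots,n\}$.
\end{thm}

Each takes only a few lines to deduce from the next statement. Here an
$(h,b)$-decomposition is a $b$-bridge position with respect to a genus
$h$ Heegaard surface (see Section~\ref{sec:background}).

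\begin{thm}[The Bridge Theorem]
\label{thm:basic}
If $K_1,\dots,K_n$ are m-small, then each $K_i$ has an
$(h_i,b_i)$-decomposition, where
$$\sum_{i=1}^n h_i\leq g(X)\qquad\text{and}\qquad
\sum_{i=1}^n b_i\leq n-1.$$
\end{thm}

The proof in \cite{KR02,KR06} first weakly reduces a Heegaard surface to
a swallow follow torus. It then studies a knot exterior with a meridian
drilled out, which needs a second and harder structure theorem (the
Hopf--Haken Annulus Theorem), and it ends with an induction on the
resulting decompositions. We need neither structure theorem, and we
drill nothing out. We untelescope once and minimize one intersection
number, after which each summand already appears in bridge position
(Lemma~\ref{lem:bridge}). The rest is a count of Euler characteristics.

What is offered here is the proof; the statements are essentially known.
Theorem~\ref{thm:basic} is implicit in \cite{KR18}, where it comes from
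stronger forms of the two structure theorems. S.~Taylor and M.~Tomova
\cite{TT} developed a thin position theory for graphs in 3-manifolds and
derived from it the inequalities (\ref{equ:two}) below for knots that
are both small and m-small. The idea of bounding genus and Euler
characteristic separately comes from their paper. Cutting an
untelescoping along decomposing annuli goes back to
\cite{Sc00,MS,SS,Mo2}. The maximal compression in
Lemma~\ref{lem:bridge} is a form of an argument of M.~Scharlemann
\cite{Sch06}, which is also used in \cite{KR02}. Our last step replaces
summands by solid tori, as T.~Schirmer \cite{Schi} did in a more general
setting.

\section{Background}
\label{sec:background}

All 3-manifolds are compact and orientable, and all surfaces are
two-sided. Compression bodies are connected, have no spheres in
$\del_-$, and may be products or handlebodies. We use three elementary
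facts about a compression body $C$ (see, for example,
\cite[Section~2]{KR06}). Cutting $C$ along meridian disks gives
compression bodies. A closed connected incompressible surface in $C$ is
parallel to a component of $\del_-C$. Finally, a non-empty system of
disjoint incompressible annuli with boundary in $\del_+C$, none of them
boundary parallel, is disjoint from some meridian disk: boundary
compress an outermost annulus.

A union of $b$ arcs in $C$ is \emph{trivial} if the arcs are parallel
into $\del_+C$ along disjoint \emph{bridge disks}. Equivalently, $C$ is
obtained by attaching 1-handles to $b$ balls, each containing one of the
arcs as an unknotted arc, and possibly some compression bodies that miss
the arcs. For $b\geq1$, an \emph{$(h,b)$-decomposition} of a knot
$K\subset M$ is a genus $h$ Heegaard splitting $M=H_1\cup H_2$ such that
$K$ meets each handlebody in $b$ trivial arcs. An
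\emph{$(h,0)$-decomposition} is a genus $h$ Heegaard splitting of the
exterior of $K$. Equivalently, $K$ is a \emph{core} of $H_1$, that is,
$H_1$ is $N(K)$ with 1-handles attached.

The next lemma is well known; compare \cite[Propositions 1.3 and
2.1]{Mo1}.

\begin{lem}
\label{lem:moves}
Let $K$ and $K'$ be any knots, and let $E$ be the exterior of $K$.
\begin{enumerate}
\item If $K$ has an $(h,b)$-decomposition, it has an
$(h,b+1)$-decomposition.
\item If $K$ has an $(h,b)$-decomposition with $b\geq1$ and $K'$ has an
$(h',0)$-decomposition, then $K\#K'$ has an $(h+h',b-1)$-decomposition.
\item If $K$ has an $(h,b)$-decomposition with $b\geq1$, it has an
$(h+1,b-1)$-decomposition. Hence $g(E)\leq h+b$.
\item $E$ has a primitive meridian if and only if $K$ has a
$(g(E)-1,1)$-decomposition.
\end{enumerate}
\end{lem}

\begin{proof}
(1) If $b\geq1$, perturb $K$. If $b=0$, isotope the core $K$ into the
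Heegaard surface and push half of it to each side.

(2) Let the splittings be $H_1\cup H_2$ and $H_1'\cup H_2'$, with $K'$ a
core of $H_1'$. Let $B\subset H_2$ be a neighborhood of an arc $t$ of
$K\cap H_2$, and let $B'\subset H_1'$ be a neighborhood of a meridian
disk of $N(K')$. Each ball is a copy of $D^2\times[0,1]$ meeting its knot
in $\{0\}\times[0,1]$. Form the connected sum by removing these balls
and gluing end disks to end disks and side annulus to side annulus.

The manifold $H_1\cup(H_1'\setminus B')$ is glued along two disks, so it
is a handlebody of genus $h+(h'-1)+1$. In it, the trivial arc
$K'\setminus B'$ joins two trivial arcs into one if $b>1$, and closes
one trivial arc into a core if $b=1$. On the other side, write $H_2$ as
$b$ balls with 1-handles attached. The ball containing $t$ becomes a
collar of the side annulus when $B$ is removed, and this collar is
absorbed into $H_2'$. So $(H_2\setminus B)\cup H_2'$ is a handlebody
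containing $b-1$ trivial arcs.

(3) Apply (2) with $K'$ the unknot in $S^3$ and $h'=1$. In effect this
moves $N(t)$ from $H_2$ to $H_1$.

(4) Apply this move to a $(g(E)-1,1)$-decomposition. The cocore of
$N(t)$ gives the annulus of Definition~\ref{dfn:pm}, and a bridge disk
of $t$ gives the disk. Conversely, given such an annulus and disk, cap
the annulus off to a disk $\Delta$ that meets $K$ once, and move
$N(\Delta)$ to the handlebody. This is a destabilization, and the given
disk extends to a bridge disk for $K\cap N(\Delta)$. A spanning annulus
is vertical and can be taken to miss the 1-handles of the compression
body, so the other arc of $K$ is trivial too.
\end{proof}

A \emph{generalized Heegaard splitting} of a connected 3-manifold $Z$
consists of a closed \emph{thin} surface $\FF$ that cuts $Z$ into
connected \emph{pieces} $N_1,\dots,N_r$, and a Heegaard splitting
$N_j=V_j\cup_{S_j}W_j$ of each piece. Each component of $\FF$ is
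required to lie in $\del_-W_j\cap\del_-V_l$ for some $j<l$. The
\emph{thick} surface is $\Th=\bigcup S_j$. For a submanifold
$Y\subset Z$ we put
$$\nu(Y)=\tfrac12\bigl(\chi(\FF\cap Y)-\chi(\Th\cap Y)\bigr).$$
Part (1) of the next lemma is the usual \emph{amalgamation}.

\begin{lem}
\label{lem:amalg}
Let $Z$ have a generalized Heegaard splitting.
\begin{enumerate}
\item $Z$ has a Heegaard splitting of genus $\nu(Z)+1$.
\item If $Z$ is closed, and a knot $K$ lies in a piece $N_j$ and meets
each of $V_j$ and $W_j$ in $b\geq1$ trivial arcs, then $K$ has a
$(\nu(Z)+1,b)$-decomposition.
\end{enumerate}
\end{lem}

\begin{proof}
Take a Morse function that is constant on each component of
$\FF\cup\Th\cup\del Z$, whose critical points of index $0,1$ lie in the
$V_j$ and whose critical points of index $2,3$ lie in the $W_j$. For a
generic gradient-like flow, the descending manifolds of the former and
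the ascending manifolds of the latter form two disjoint graphs. Their
complement in the interior of $Z$ is a product
$\Sigma\times\mathbb{R}$ fibered by flow lines, and
$\Sigma\times\{0\}$ is a Heegaard surface. Counting critical points
gives $\chi(\Sigma)=\chi(\Th)-\chi(\FF)$, which proves (1).

For (2), isotope $K$ so that its bridge disks are thin strips, made of
segments of flow lines, over $2b$ arcs in $S_j$. We may choose these
arcs to miss the finitely many points where the graphs cross $S_j$. A
flow line meets $S_j$ at most once. So a neighborhood of the arcs in
$S_j$ can be pushed along the flow into $\Sigma\times\{0\}$, carrying
$K$ and its bridge disks with it.
\end{proof}

A Heegaard splitting is \emph{strongly irreducible} \cite{CG} if any two
meridian disks on opposite sides intersect. We quote three general
results about Heegaard splittings.

\begin{description}
\item[Additivity] Heegaard genus is additive under connected sum of
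3-manifolds (W.~Haken \cite{Ha}; see \cite{CG} for manifolds with
boundary).

\item[Untelescoping] Let $Z$ be an irreducible knot exterior with
incompressible boundary, and let $A\subset Z$ be a union of disjoint
essential annuli. Then $Z$ has a generalized Heegaard splitting with
$\nu(Z)=g(Z)-1$ in which $\FF$ is incompressible, every $S_j$ is
strongly irreducible in $N_j$, and $\FF\cup\Th$ meets $A$ only in curves
essential in $A$. This is due to Scharlemann and A.~Thompson \cite{ST}
and J.~Schultens \cite[Lemma~6]{Sc00}; see \cite[Theorem~2.10 and
Lemma~2.11]{SS}.

\item[No nesting] If an essential curve on a strongly irreducible
Heegaard surface bounds an embedded disk in the manifold, transverse to
the surface, then it bounds a meridian disk in one of the two
compression bodies \cite[Lemma~2.2]{Sch98}.
\end{description}

\section{Basic constructions}
\label{sec:basic}

In this section we prove the Bridge Theorem.

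\begin{qthm}[\ref{thm:basic}]
If $K_1,\dots,K_n$ are m-small, then each $K_i$ has an
$(h_i,b_i)$-decomposition, where $\sum h_i\leq g(X)$ and
$\sum b_i\leq n-1$.
\end{qthm}

We begin with some reductions. Write $X_i=X_i'\#Q_i$, where $Q_i$ is
closed and $X_i'$ is the irreducible exterior of a knot $K_i'$. An
incompressible, boundary incompressible surface in $X_i'$ that is not
boundary parallel keeps these properties in $X_i$, so $K_i'$ is m-small.
An $(h,b)$-decomposition of $K_i'$ gives an $(h+g(Q_i),b)$-decomposition
of $K_i$. By additivity we may therefore assume that each $X_i$ is
irreducible. The unknot in $S^3$ has a $(0,1)$-decomposition and does
not affect $X$, so such summands may be discarded. The case $n=1$ is
trivial, and we assume that $n\geq2$.

Number the knots so that $X_i$ has incompressible boundary for $i\leq m$
and is a solid torus for $i>m$. In the second case $M_i$ is a lens
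space. (It is not $S^3$ because $K_i$ is not the unknot, and it is not
$S^2\times S^1$ because, by m-smallness, the meridian bounds no disk.)
We take $(h_i,b_i)=(1,0)$ for $i>m$. The meridian has infinite order in
every $\pi_1(X_i)$. Hence $X$ is irreducible with incompressible
boundary, and each $\pi_1(X_i)$ injects into $\pi_1(X)$.

Choose disjoint essential meridional annuli $A_1,\dots,A_n$ such that
$A_i$ cuts $X_i$ off from $X$. Untelescope $X$ with respect to these
annuli, and put $\GG=\FF\cup\Th$. For $i\leq m$, let $Y_i$ be $X_i$ with
a thin collar of its boundary removed. The tori $T_i=\del Y_i$ are
incompressible in $X$, and they meet $\GG$ transversely in meridians.
Among all isotopic positions of $Y_1\cup\dots\cup Y_m$ with this
property, \emph{fix one that minimizes the number of curves of
$\GG\cap\bigcup T_i$}. Note that none of these curves is null-homotopic
in $X$.

\begin{lem}
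\label{lem:shrink}
Let $B$ be a connected incompressible meridional surface in $Y_i$ that
is either contained in $\GG$ or disjoint from $\GG$. Then $B$ is
parallel in $Y_i$ to a closed annulus of $T_i$ that misses $\GG$. In
particular, $B$ is not contained in $\GG$.
\end{lem}

\begin{proof}
By m-smallness $B$ is boundary compressible or boundary parallel. Since
$Y_i$ is irreducible and $T_i$ is a torus, in both cases $B$ is a
boundary parallel annulus. Delete from $Y_i$ a thin neighborhood of the
region of parallelism. This changes $Y_i$ by an isotopy, removes the
curves of $\GG\cap T_i$ lying in that region, and creates no new ones.
By minimality there were none to remove.
\end{proof}

\begin{lem}
\label{lem:bridge}
Suppose that $T_i$ meets $\GG$. Then $T_i$ lies in the interior of one
piece $N=C_1\cup_S C_2$, and $S\cap Y_i$ is connected. Moreover, for
$k=1,2$ there is a system $\DD_k\subset Y_i$ of disjoint meridian disks
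of $C_k$ with the following property: when $C_k\cap Y_i$ is cut along
$\DD_k$, each component that meets $T_i$ is a collar of one annulus of
$T_i\cap C_k$.
\end{lem}

\begin{proof}
A component of $\FF\cap Y_i$ with non-empty boundary would be
incompressible, contrary to Lemma~\ref{lem:shrink}. So $T_i$ misses
$\FF$ and lies in one piece $N=C_1\cup_S C_2$.

The components of $T_i\cap C_k$ are incompressible annuli. None is
parallel into $S$, since an isotopy across the region of parallelism
would reduce the intersection. Hence $C_k$ has a meridian disk that
misses $T_i$. Let $\DD_k\neq\emptyset$ be a maximal system of disjoint,
pairwise non-parallel such disks. Every disk of $\DD_1$ meets every disk
of $\DD_2$, so the boundaries of all these disks lie in a single
component $S_0$ of $S$ cut along $T_i$. Let $\Sigma_k$ be the frontier
in $C_k$ of a thin neighborhood of $S\cup\DD_k$. Thus $\Sigma_k$ is $S$
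compressed along $\DD_k$ and pushed off $\GG$.

We claim that no component of $\Sigma_k\cap Y_i$ has a compressing disk
in $Y_i$. The boundary of such a disk can be isotoped to a curve
$\gamma\subset S\cap Y_i$ that misses $\del\DD_k$. This curve is
essential in $S$, because a disk in $S$ contains no curve of
$\del\DD_k$ or of $S\cap T_i$. As $\FF$ is incompressible, $\gamma$
bounds a disk in $N$. By no nesting it bounds a meridian disk $D$, and
by strong irreducibility $D$ lies in $C_k$. An innermost disk argument
makes $D$ disjoint from $T_i\cup\DD_k$. By maximality $\gamma$ is
parallel in $S$ to a curve of $\del\DD_k$, and the annulus between them
contains no curve of $S\cap T_i$, as $\gamma$ is null-homotopic in $X$.
So $\gamma$ is inessential in $\Sigma_k\cap Y_i$. This proves the claim.

A component of $S\cap Y_i$ other than $S_0$ is parallel to a component
of $\Sigma_k\cap Y_i$, so it is incompressible, contrary to
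Lemma~\ref{lem:shrink}. Therefore $S\cap Y_i=S_0$ and
$\DD_k\subset Y_i$.

Finally, apply Lemma~\ref{lem:shrink} to a component $B$ of
$\Sigma_k\cap Y_i$ with non-empty boundary. It is parallel, across a
solid torus $R$, to an annulus of $T_i$ that misses $S$. This annulus is
a slightly shrunken component of $T_i\cap C_k$. The connected set
$S_0\cup\DD_k$ misses $B$ and contains $\del S_0$, which lies outside
$R$, so it misses $R$. The solid torus $R$ contains no component of
$\FF$ either. So $R$ is a component of $C_k\cap Y_i$ cut along $\DD_k$.
Every annulus of $T_i\cap C_k$ meets such a surface $B$, and the lemma
follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:basic}]
For $i\leq m$ let $2b_i$ be the number of curves of $\GG\cap T_i$. We
first show that $K_i$ has an $(h_i,b_i)$-decomposition with
\begin{equation}
\label{equ:inside}
h_i+b_i-1=\nu(Y_i).
\end{equation}

\begin{description}
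\item[Case One: $b_i>0$] Use the notation of Lemma~\ref{lem:bridge}.
Glue $N(K_i)$ to $Y_i$ to recover $M_i$, and cap off $S\cap Y_i$ with
$2b_i$ meridian disks of $N(K_i)$. Consider the components of
$C_k\cap Y_i$ cut along $\DD_k$. The $b_i$ collars become balls, each
containing an unknotted arc of $K_i$. The other components miss $T_i$,
so they are components of $C_k$ cut along $\DD_k$ and are compression
bodies. Reattaching the 1-handles dual to $\DD_k$ gives a compression
body that meets $K_i$ in $b_i$ trivial arcs. Together with the pieces
contained in $Y_i$, these two compression bodies form a generalized
Heegaard splitting of $M_i$ with $\nu(M_i)=\nu(Y_i)-b_i$. Now apply
Lemma~\ref{lem:amalg}(2).

\item[Case Two: $b_i=0$] The incompressible torus $T_i$ lies in a
compression body and cuts a product off it. Make this product a new
piece, by adding $T_i$ to $\FF$ and the middle torus of the product to
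$\Th$. This changes no Euler characteristic. It also changes nothing in
the manifolds $Y_j$ of Case One, which are disjoint from the product.
Now $Y_i$ is a union of pieces, and Lemma~\ref{lem:amalg}(1) applies.
\end{description}

Let $P$ be the closure of $X\setminus(Y_1\cup\dots\cup Y_m)$. Since
$g(X)-1=\nu(X)=\nu(P)+\sum_{i\leq m}\nu(Y_i)$, and $h_i+b_i-1=0$ for
$i>m$, Equation~(\ref{equ:inside}) gives
\begin{equation}
\label{equ:count}
g(X)+n-1=\nu(P)+\sum_{i=1}^n(h_i+b_i).
\end{equation}
We bound $\nu(P)$ from below in two ways.

First, $P$ is a Seifert fibered space with non-empty boundary (the
meridians are fibers). The components of $\FF\cap P$ are closed and
incompressible, so they are tori \cite[VI.34]{Ja}. No component of
$\Th\cap P$ is a sphere or a disk. Therefore
\begin{equation}
\label{equ:first}
\nu(P)\geq0.
\end{equation}

Second, let $L$ be the exterior of a core of the genus one splitting of
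$\mathbb{RP}^3$, so that $L$ is a solid torus. Replace each $Y_i$ by a
copy of $L$, matching meridians. We check, one index at a time, that the
splitting outside $Y_i$ extends over $L$ with $\nu(L)=b_i$.

If $b_i=0$, we are attaching a solid torus to a component of $\del_-$ of
a compression body. The result is a compression body, and no surface
need be added. If $b_i>0$, the core has a $(1,b_i)$-decomposition by
Lemma~\ref{lem:moves}(1). Its surface meets $L$ in a torus with $2b_i$
holes, which we glue to $S\setminus Y_i$. Each side of this surface in
$L$ consists of $b_i$ collars of annuli with 1-handles attached. So the
new $C_k$ is connected, and it is obtained by attaching 1-handles to the
union of $C_k\setminus Y_i$ and $b_i$ collars. By
Lemma~\ref{lem:bridge}, that union is a copy of some components of the
old $C_k$ cut along $\DD_k$. Hence the new $C_k$ is a compression body.

We obtain a manifold $X^*$ with a generalized Heegaard splitting for
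which $\nu(X^*)=\nu(P)+\sum b_i$. This manifold is the exterior of a
knot in a connected sum of $n$ lens spaces, so $g(X^*)\geq n$ by
additivity. By Lemma~\ref{lem:amalg}(1),
\begin{equation}
\label{equ:second}
\nu(P)+\sum_{i=1}^n b_i\geq n-1.
\end{equation}

Substituting (\ref{equ:first}) and (\ref{equ:second}) in turn into
(\ref{equ:count}) gives
\begin{equation}
\label{equ:two}
\sum_{i=1}^n(h_i+b_i)\leq g(X)+n-1
\qquad\text{and}\qquad
\sum_{i=1}^n h_i\leq g(X).
\end{equation}
If $\sum b_i\leq n-1$, the second inequality finishes the proof.
Otherwise apply Lemma~\ref{lem:moves}(3) until $\sum b_i=n-1$. This
preserves each $h_i+b_i$, so the first inequality now says that
$\sum h_i\leq g(X)$.
\end{proof}

\section{Numerical bounds}

\begin{qthm}[\ref{thm:numerical}]
If $K_1,\dots,K_n$ are m-small, then
$$\sum_{i=1}^n g(X_i)-(n-1)\leq g(X)\leq \sum_{i=1}^n g(X_i).$$
\end{qthm}

\begin{proof}
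The upper bound follows by induction from parts (1) and (2) of
Lemma~\ref{lem:moves}. For the lower bound, take the decompositions of
Theorem~\ref{thm:basic}. By Lemma~\ref{lem:moves}(3),
$\sum g(X_i)\leq\sum(h_i+b_i)\leq g(X)+n-1$.
\end{proof}

In fact the Bridge Theorem determines the genus (compare \cite{KR18}).

\begin{cor}
If $K_1,\dots,K_n$ are m-small, then $g(X)$ is the minimum of $\sum h_i$
over all choices of $(h_i,b_i)$-decompositions of the $K_i$ with
$\sum b_i\leq n-1$.
\end{cor}

\begin{proof}
By Theorem~\ref{thm:basic} it suffices to show that $g(X)\leq\sum h_i$
for each such choice. By Lemma~\ref{lem:moves}(1) we may assume that
$\sum b_i=n-1$. If $n>1$, then some $b_i$ is zero and some other is
positive. Merge these two knots by Lemma~\ref{lem:moves}(2) and induct.
\end{proof}

\section{Proof of Morimoto's Conjecture for m-small knots}

\begin{qthm}[\ref{thm:geometric}]
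Let $K_1,\dots,K_n$ be m-small. Then $g(X)<\sum_{i=1}^n g(X_i)$ if and
only if $X_I$ has a primitive meridian for some non-empty proper subset
$I\subset\{1,\dots,n\}$.
\end{qthm}

\begin{proof}
Put $g_i=g(X_i)$. Suppose that $X_I$ has a primitive meridian, and let
$J$ be the complement of $I$. Parts (4) and (2) of Lemma~\ref{lem:moves}
and the upper bound in Theorem~\ref{thm:numerical} give
$g(X)\leq g(X_I)-1+g(X_J)<\sum g_i$.

Conversely, suppose that $g(X)<\sum g_i$. After passing to a smallest
subcollection of the knots for which this inequality holds, we may
assume that
\begin{equation}
\label{equ:additive}
g(X_I)=\sum_{i\in I}g_i\quad\text{for every non-empty proper subset $I$.}
\end{equation}
The decompositions of Theorem~\ref{thm:basic} satisfy
$\sum h_i<\sum g_i$, so after renumbering $h_1<g_1$. Put
$c=b_1-(g_1-1-h_1)$. Then $c\leq b_1\leq n-1$, and $c\geq1$ because
$g_1\leq h_1+b_1$. Applying Lemma~\ref{lem:moves}(3) a total of
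$g_1-1-h_1$ times gives a $(g_1-1,c)$-decomposition of $K_1$.

Let $I=\{1,\dots,c\}$, which is a proper subset. Add the summands
$K_2,\dots,K_c$ one at a time, using Lemma~\ref{lem:moves}(2) and their
$(g_i,0)$-decompositions. The result is a
$(g_1+\dots+g_c-1,\,1)$-decomposition of $K_I$. By (\ref{equ:additive})
its genus is $g(X_I)-1$, so $X_I$ has a primitive meridian by
Lemma~\ref{lem:moves}(4).
\end{proof}

\begin{rmk}
A manifold with torus boundary has only finitely many boundary slopes
\cite{Hat}. So, as observed in \cite{KR02},
Theorems~\ref{thm:numerical} and~\ref{thm:geometric} apply to arbitrary
manifolds $X_i$ bounded by a torus, for all but finitely many choices of
meridian on each.
\end{rmk}

\begin{thebibliography}{99}

\bibitem{CG} A.~Casson and C.McA.~Gordon, \emph{Reducing Heegaard
splittings}, Topology Appl. \textbf{27} (1987), 275--283.

\bibitem{Ha} W.~Haken, \emph{Some results on surfaces in 3-manifolds},
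Studies in Modern Topology, Math. Assoc. Amer., 1968, 39--98.

\bibitem{Hat} A.~Hatcher, \emph{On the boundary curves of incompressible
surfaces}, Pacific J. Math. \textbf{99} (1982), 373--377.

\bibitem{Ja} W.~Jaco, \emph{Lectures on three-manifold topology}, CBMS
Regional Conference Series 43, Amer. Math. Soc., 1980.

\bibitem{Ko} T.~Kobayashi, \emph{A construction of arbitrarily high
degeneration of tunnel numbers of knots under connected sum}, J. Knot
Theory Ramifications \textbf{3} (1994), 179--186.

\bibitem{KR02} T.~Kobayashi and Y.~Rieck, \emph{Morimoto's Conjecture
for m-small knots}, arXiv:math/0212349.

\bibitem{KR06} T.~Kobayashi and Y.~Rieck, \emph{Heegaard genus of the
connected sum of m-small knots}, Comm. Anal. Geom. \textbf{14} (2006),
1037--1077.

\bibitem{KR08} T.~Kobayashi and Y.~Rieck, \emph{Knot exteriors with
additive Heegaard genus and Morimoto's Conjecture}, Algebr. Geom. Topol.
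\textbf{8} (2008), 953--969.

\bibitem{KR18} T.~Kobayashi and Y.~Rieck, \emph{The growth rate of the
tunnel number of m-small knots}, Pacific J. Math. \textbf{295} (2018),
no.~1; arXiv:1506.03916.

\bibitem{MR} Y.~Moriah and J.H.~Rubinstein, \emph{Heegaard structures of
negatively curved 3-manifolds}, Comm. Anal. Geom. \textbf{5} (1997),
375--412.

\bibitem{Mo1} K.~Morimoto, \emph{On the super additivity of tunnel
number of knots}, Math. Ann. \textbf{317} (2000), 489--508.

\bibitem{Mo2} K.~Morimoto, \emph{Tunnel number, connected sum and
meridional essential surfaces}, Topology \textbf{39} (2000), 469--485.

\bibitem{MSY} K.~Morimoto, M.~Sakuma and Y.~Yokota, \emph{Examples of
tunnel number one knots which have the property ``$1+1=3$''}, Math.
Proc. Cambridge Philos. Soc. \textbf{119} (1996), 113--118.

\bibitem{MS} K.~Morimoto and J.~Schultens, \emph{Tunnel numbers of small
knots do not go down under connected sum}, Proc. Amer. Math. Soc.
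\textbf{128} (2000), 269--278.

\bibitem{Sch98} M.~Scharlemann, \emph{Local detection of strongly
irreducible Heegaard splittings}, Topology Appl. \textbf{90} (1998),
135--147.

\bibitem{Sch06} M.~Scharlemann, \emph{Proximity in the curve complex:
boundary reduction and bicompressible surfaces}, Pacific J. Math.
\textbf{228} (2006), 325--348.

\bibitem{SS} M.~Scharlemann and J.~Schultens, \emph{Annuli in
generalized Heegaard splittings and degeneration of tunnel number},
Math. Ann. \textbf{317} (2000), 783--820; numbering as in
arXiv:math/9903078.

\bibitem{ST} M.~Scharlemann and A.~Thompson, \emph{Thin position for
3-manifolds}, Contemp. Math. \textbf{164} (1994), 231--238.

\bibitem{Schi} T.~Schirmer, \emph{A lower bound on tunnel number
degeneration}, Algebr. Geom. Topol. \textbf{16} (2016), 1279--1308.

\bibitem{Sc00} J.~Schultens, \emph{Additivity of tunnel number for small
knots}, Comment. Math. Helv. \textbf{75} (2000), 353--367.

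\bibitem{TT} S.~Taylor and M.~Tomova, \emph{Additive invariants for
knots, links and graphs in 3-manifolds}, Geom. Topol. \textbf{22}
(2018), 3235--3286.

\end{thebibliography}

\end{document}
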